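\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\tog}{\mathsf t}

\title{Plane partitions and rowmotion on octagonal posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An octagonal poset is obtained from an upright box in the diagonal square grid by cutting off its four corners. We show that these posets come in triples whose members have conjugate birational rowmotion. The conjugating maps are subtraction-free in both directions, and they tropicalize to rowmotion-equivariant bijections between plane partitions of bounded height. This extends the theorem of Johnson and Liu on rectangles and trapezoids from a two-parameter family to the six-parameter family of all octagons.
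\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane partition} of a finite poset $P$ is an order-preserving map from $P$ to the nonnegative integers, and its \emph{height} is its largest value. Two posets are \emph{doppelg\"angers} if they have equally many plane partitions of height at most $\ell$ for every $\ell$. The classical example is due to Proctor \cite{proctor}: the rectangle $R_{r,s}=[r]\times[s]$ is a doppelg\"anger of the trapezoid $T_{r,s}$. Hamaker, Patrias, Pechenik, and Williams \cite{hppw} found the first bijective proof valid for all heights.

The two posets also have the same dynamics. \emph{Rowmotion} is a permutation of the order ideals of a poset (see \cite{sw}), which Einstein and Propp \cite{ep} lifted to a piecewise-linear map on plane partitions and to a birational map. Johnson and Liu \cite{jl}, proving a conjecture of Williams, constructed a birational map that conjugates rowmotion on $T_{r,s}$ to rowmotion on $R_{r,s}$ and tropicalizes to a bijection of plane partitions. By the periodicity theorem of Grinberg and Roby \cite{gr} for rectangles, birational rowmotion on $T_{r,s}$ therefore has order $r+s$. Johnson and Liu ask whether other pairs of posets are related in this way, even in the absence of periodicity \cite[Section 6.2]{jl}. In the same section they propose a closer study of the \emph{octagonal} posets of Galashin and Pylyavskyy \cite{gp}.

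\medskip

We show that the relation between rectangles and trapezoids is one case of a symmetry of all octagons. Take a box of width $w$ and height $K$ in the diagonal square grid. Cut corners of sizes $|a-b|$ and $|K-a-b|$ from its left side, and corners of sizes $|c-d|$ and $|K-c-d|$ from its right side. Call the resulting poset $O(a,b\,|\,c,d)$. The three ways of pairing four numbers give three octagons
\[O(a,b\,|\,c,d),\qquad O(a,c\,|\,b,d),\qquad O(a,d\,|\,b,c),\]
which in general are neither isomorphic nor dual. Our main result, Theorem~\ref{thm:main}, gives a birational map between the labelings of any two of them that:
\begin{itemize}
\item is subtraction-free, as is its inverse;
\item tropicalizes to a continuous, piecewise-linear map that restricts to a bijection between plane partitions of height at most $\ell$; and
\item intertwines the two birational rowmotion maps.
\end{itemize}
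The rectangle and trapezoid are $O(r,0\,|\,s,0)$ and $O(r,s\,|\,0,0)$ with $w=K=r+s$.

The parametrization was suggested by Okada's multiplicity-free formula \cite{okada} for a product of two rectangular odd orthogonal characters, although we do not use that formula. Our method differs from that of \cite{jl}. We encode a labeling as a product of periodic difference operators, with factors of orders $b$ and $d$ at the two ends, and we refactor the product so that these orders are exchanged. The factors are positive versions of the superperiodic operators of \cite{most}. The refactorization is a form of the geometric $R$-matrix of Frieden \cite{frieden}, and in order one it includes the whirl and curl relations of Lam and Pylyavskyy \cite{lp}. We prove the facts about it that we need. The octagon appears only in a limit, which we control using a potential in the spirit of Berenstein and Kazhdan \cite{bk}.

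\medskip

Section~\ref{sec:background} defines octagons and states the theorem. Section~\ref{sec:links} treats difference operators. In Section~\ref{sec:map} we construct the map, and in Section~\ref{sec:equiv} we show that it respects rowmotion and plane partitions. Section~\ref{sec:future} lists some open questions.

\section{Background}\label{sec:background}

\subsection{Labelings and rowmotion}

Let $\widehat P$ be the poset $P$ with a new minimum $\hat0$ and a new maximum $\hat1$. We extend a labeling $y\in\RR_+^P$ to $\widehat P$ by $y_{\hat0}=1$ and $y_{\hat1}=Q$, where $Q>0$ is a parameter. The \emph{toggle} $\tog_p$ is the involution that changes only the label of $p$, by
\[y_p\mapsto \frac1{y_p}\Big(\sum_{p'\lessdot p}y_{p'}\Big)\Big(\sum_{p'\gtrdot p}\frac1{y_{p'}}\Big)^{-1}.\]
\emph{Birational rowmotion} $\rho_P$ toggles each element once, from top to bottom. Every toggle preserves the \emph{potential}
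\[W_P(y)=\sum_{p\lessdot p'\text{ in }\widehat P}\frac{y_p}{y_{p'}}.\]

A function is \emph{positive} if it is a ratio of nonzero polynomials with nonnegative real coefficients. A map of labelings is positive if its coordinates are positive functions of the labels and $Q$. The \emph{tropicalization} of a positive function $f$ is
\[f^{\rm trop}(x_1,x_2,\dots)=\lim_{N\to\infty}\log_N f(N^{x_1},N^{x_2},\dots).\]
It is continuous and piecewise-linear, and it is integer-valued on integer points. Tropicalization respects composition. We write $\ell$ for the tropical variable corresponding to $Q$. The inequality $W_P^{\rm trop}(y)\le0$ says exactly that $y$ is order-preserving with values in $[0,\ell]$.

\subsection{Octagons}

Fix integers $w\ge1$ and $K\ge3$. Call integers $a,b,c,d\in[0,K]$ \emph{admissible} if $a+b+c+d\equiv w\pmod 2$ and
\begin{equation}\label{eq:adm}
|a-b|+|c-d|\le w,\qquad |K-a-b|+|K-c-d|\le w.
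\end{equation}
These inequalities say that the corners to be cut do not overlap. Equivalently, the numbers $a+b-c-d$, $a-b+c-d$, $a-b-c+d$, and $2K-a-b-c-d$ all lie in $[-w,w]$. Hence admissibility does not depend on the order of $a,b,c,d$.

\begin{Def}
Let $a,b,c,d$ be admissible. A \emph{site} is an integer point $(t,h)\in[0,w]\times[0,K]$ with $t+h\not\equiv a+b\pmod2$. Order the sites by the cover relations $(t,h)\lessdot(t\pm1,h+1)$. A site is
\begin{itemize}
\item \emph{low} if $h=0$, or $t+h<|a-b|$, or $w-t+h<|c-d|$;
\item \emph{high} if $h=K$, or $t+K-h<|K-a-b|$, or $w-t+K-h<|K-c-d|$.
\end{itemize}
The \emph{octagon} $O(a,b\,|\,c,d)$ is the poset of sites that are neither low nor high.
\end{Def}

\begin{Lemma}\label{lem:graded}
The low sites form an order ideal, the high sites form a filter, and no site is both. In $O=O(a,b\,|\,c,d)$, minimal elements have $h=1$ and maximal elements have $h=K-1$. A site $(w,h)$ lies in $O$ if and only if $|c-d|<h<K-|K-c-d|$, and likewise for $(0,h)$ with $a,b$ in place of $c,d$.
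\end{Lemma}

\begin{proof}
The first and last statements follow directly from \eqref{eq:adm} and the inequalities $|a-b|+|K-a-b|\le K$ and $|c-d|+|K-c-d|\le K$. Suppose $(t,h)$ is minimal in $O$ and $h>1$. Then $t=0$ or $t+h=|a-b|+1$, and also $t=w$ or $w-t+h=|c-d|+1$. Each combination contradicts $w\ge1$ or \eqref{eq:adm}. Maximal elements are handled in the same way.
\end{proof}

\begin{Th}\label{thm:main}
Let $a,b,c,d$ be admissible, and let $O$ and $O'$ be the octagons given by any two orderings of these numbers. There is a positive map $\zeta\colon\RR_+^O\to\RR_+^{O'}$ with positive inverse such that, for all $Q$,
\[\zeta\circ\rho_O=\rho_{O'}\circ\zeta\qquad\text{and}\qquad W_{O'}\circ\zeta=W_O.\]
\end{Th}

Tropicalizing $\zeta$, its inverse, and these two identities gives the following.

\begin{Cor}
For every integer $\ell\ge0$, the map $\zeta^{\rm trop}$ restricts to a bijection between the plane partitions of $O$ and $O'$ of height at most $\ell$, and this bijection intertwines piecewise-linear rowmotion. In particular, $O$ and $O'$ are doppelg\"angers.
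\end{Cor}

\begin{Ex}
Let $r\ge s\ge k\ge0$, $w=r+s$, and $K=r+s-2k\ge3$. Then $O(r-k,0\,|\,s-k,0)$ is $R_{r,s}$ with its lowest $k$ ranks and highest $k$ ranks removed. The octagon $O(r-k,s-k\,|\,0,0)$ is $T_{r,s}$ with its highest $2k$ ranks removed. The case $k=0$ is the pair treated in \cite{jl}. For $r=s=4$ and $k=2$ we get the following posets.
\begin{center}
\begin{tikzpicture}[scale=.5]
\draw (1,2)--(2,1)--(3,2)--(4,1)--(5,2)--(6,1)--(7,2)--(6,3)--(5,2)--(4,3)--(3,2)--(2,3)--cycle;
\foreach \x/\y in {2/1,4/1,6/1,1/2,3/2,5/2,7/2,2/3,4/3,6/3} \fill (\x,\y) circle (.15);
\begin{scope}[shift={(10,0)}]
\draw (0,1)--(1,2)--(2,1)--(3,2)--(4,1)--(5,2)--(6,1) (0,3)--(1,2)--(2,3)--(3,2)--(4,3)--(5,2);
\foreach \x/\y in {0/1,2/1,4/1,6/1,1/2,3/2,5/2,0/3,2/3,4/3} \fill (\x,\y) circle (.15);
\end{scope}
\end{tikzpicture}
\end{center}
Each has $54$ order ideals, which fall into rowmotion orbits of sizes $2,4,4,8,8,8,10,10$.
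\end{Ex}

\begin{Ex}
For $w=10$ and $K=11$, the numbers $6,4,2,0$ give three octagons with $33$ elements. Their rank sizes are
\[(4,5,5,4,4,3,3,2,2,1),\quad(2,3,4,5,5,4,4,3,2,1),\quad(2,3,4,4,5,5,4,3,2,1),\]
so no two of them are isomorphic or dual.
\end{Ex}

\begin{Rem}\label{rem:constants}
The map of \cite{jl} has integer coefficients and does not depend on $Q$. Ours may depend on $Q$, and its coefficients are positive real numbers obtained from a minimization. These constants disappear under tropicalization. We do not claim that the two maps agree for the rectangle and trapezoid.
\end{Rem}

\subsection{Promotion}

\emph{Promotion} $\pi_O$ toggles the elements of $O$ with $t=0$, then those with $t=1$, and so on. The following argument is due to Striker and Williams \cite{sw}; see also \cite{ep}.

\begin{Lemma}\label{lem:pro}
The maps $\pi_O$ and $\rho_O$ are conjugate by a product of toggles.
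\end{Lemma}

\begin{proof}
Suppose $\phi\colon O\to\ZZ$ changes by $\pm1$ along each cover relation, and let $\pi_\phi$ toggle the elements in increasing order of $\phi$. Toggles at nonadjacent elements commute, so raising $\phi$ by $2$ at a local minimum $p$ conjugates $\pi_\phi$ by $\tog_p$. Let $\phi'\ge\phi$ be a different function of this kind with $\phi'\equiv\phi\pmod2$. A point minimizing $\phi$ on the set $\{\phi<\phi'\}$ is a local minimum of $\phi$, so such moves lead from $\phi$ to $\phi'$. Take $\phi=t$ and $\phi'=C-h$ for a suitable large $C$.
\end{proof}

\section{Refactorization of difference operators}\label{sec:links}

\subsection{Columns and links}

Fix $q>0$. A \emph{column} is a function $y$ from the even integers, or from the odd integers, to $\RR_+$ such that $y(h+2K)=q^2y(h)$. Its \emph{reflection} is the column $\bar y(h)=1/y(-h)$.

By an \emph{operator of order $b$} we mean a map $L$ from functions on a parity class to functions on that class shifted by $b$, of the form
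\[(Lv)(h)=\sum_{|k-h|\le b}L(h,k)v(k),\qquad L(h,h+b)=1,\quad L(h,h-b)\ne0,\]
where $L(h+2K,k+2K)=L(h,k)$. Its kernel has dimension $b$.

We will often number a parity class consecutively by subscripts $i\in\ZZ$, so that the period becomes $K$. A basis of $\ker L$ then gives vectors $v_i\in\RR^b$. For a $b$-element set $I$, let $\Delta(I)$ be the determinant of $(v_i)_{i\in I}$, taken in increasing order. The determinants $F_i=\Delta([i,i+b-1])$ are nonzero. By Cramer's rule, the rows of $L$ are the relations
\begin{equation}\label{eq:cramer}
v_{i+b}+\sum_{k=1}^b(-1)^k\gamma_{i,k}\,v_{i+b-k}=0,\qquad \gamma_{i,k}=\frac{\Delta([i,i+b]\setminus\{i+b-k\})}{F_i}.
\end{equation}
In particular $\gamma_{i,b}=F_{i+1}/F_i$. Conversely, \eqref{eq:cramer} produces an operator from any $b$-dimensional space of sequences that is invariant under the period shift and has all $F_i\neq0$. By division with remainder, any operator that vanishes on $\ker L$ equals $L'L$ for a unique operator $L'$. We say that $L$ has \emph{multiplier} $\mu$ if $v_{i+K}=\mu v_i$ for all $i$.

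\begin{Def}
A \emph{link} of order $b$, where $1\le b\le K$, is an operator $L$ with multiplier $(-1)^{b-1}\kappa$ for some $\kappa>0$ such that, for a suitable basis of $\ker L$, we have $\Delta(I)>0$ whenever $\max I-\min I<K$. These $\Delta(I)$ are the \emph{minors} of $L$, and they are defined up to a common factor. For columns $y$ and $y'$ we write $L\colon y\to y'$ if
\[L(h,h-b)=(-1)^b\,\frac{y(h-b)}{y'(h)}\quad\text{for all }h.\]
\end{Def}

Note that $L$ and $y$ determine $y'$. We regard the identity as a link of order $0$, with a multiplier different from all others. The results of this section are immediate for it.

Links of order $b\geq 1$ are parametrized by $\kappa$ and a point of the totally positive Grassmannian $\mathrm{Gr}_{>0}(b,K)$, so they form a connected space. For each $\kappa$ there is a \emph{standard link} with constant coefficients. Its complexified kernel is spanned by the sequences $i\mapsto(\kappa^{1/K}e^{\pi\sqrt{-1}j/K})^i$ for $j=1-b,3-b,\dots,b-1$. By the Vandermonde formula, its minors are positive multiples of $\prod_{i<i'\text{ in }I}\sin(\pi(i'-i)/K)$.

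\begin{Lemma}\label{lem:conn}
Consider a continuous family of operators of order $b$, each having a multiplier, over a connected parameter space. If one member is a link, then all are.
\end{Lemma}

\begin{proof}
The multiplier has constant sign, and being a link is an open condition. A limit of links gives a point of the totally nonnegative Grassmannian with all $F_i\ne0$. The set of nonzero Pl\"ucker coordinates of a totally nonnegative point is determined by its Grassmann necklace \cite[Sections 16--17]{postnikov}. Here the necklace consists of the cyclic intervals, as it does for totally positive points. So being a link is also a closed condition.
\end{proof}

For $L\colon y\to y'$ of order $b$, define the \emph{adjoint} and the \emph{reflection} of $L$ by
\[L^*(k,h)=(-1)^b\frac{y'(h)}{y(k)}L(h,k),\qquad \bar L(h,k)=L^*(-k,-h).\]
The adjoint reverses products, and the reflection preserves them.

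We will use a discrete Green's identity. Number the rows of $L$ so that row $i$ involves $v_i,\dots,v_{i+b}$. Let $\alpha$ lie in the \emph{left kernel}, meaning that $\sum_i\alpha_iL_{ij}=0$ for all $j$, and let $e$ be any sequence. Then
\begin{equation}\label{eq:green}
\Omega_r=\sum_{i<r\le j}\alpha_iL_{ij}e_j\qquad\text{satisfies}\qquad\Omega_{r+1}-\Omega_r=\alpha_r(Le)_r.
\end{equation}
The entries $L_{ij}$ occurring in $\Omega_r$ have $r-b\le i<r\le j<r+b$ and form a unitriangular matrix.

\begin{Lemma}\label{lem:adj}
If $L\colon y\to y'$ is a link with multiplier $\mu$, then $L^*\colon y'\to y$ and $\bar L\colon\bar y\to\bar y'$ are links with multiplier $1/(q^2\mu)$.
\end{Lemma}

\begin{proof}
The kernel of $\bar L$ consists of the functions $k\mapsto y(-k)v(-k)$ with $v\in\ker L$, which gives the claim for $\bar L$. By \eqref{eq:green}, $\Omega_r$ is a perfect pairing between the left kernel and the kernel that does not depend on $r$. So the left kernel has multiplier $1/\mu$. Dividing it by $y'$ gives $\ker L^*$. For a standard link, the left kernel is the kernel of another standard link, so $L^*$ is a link. Now apply Lemma~\ref{lem:conn}.
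\end{proof}

Let $V(L)=-\sum_{h\bmod 2K}L(h,h+b-2)$. For any operators, $V(L_2L_1)=V(L_1)+V(L_2)$. The \emph{potential} of a link is
\[W(L)=V(L)+V(L^*).\]
It is nonnegative, and it is unchanged by adjoint and reflection.

For columns $y$ and $z$ of opposite parities, define operators of order one by
\[(M_{y,z}v)(h)=v(h+1)-\frac{y(h-1)}{z(h)}v(h-1),\qquad (N_{y,z}v)(h)=v(h+1)+\frac{y(h-1)}{z(h)}v(h-1).\]
Then $M_{y,z}$ is the unique link $y\to z$ of order one, $M_{y,z}^*=M_{z,y}$, and
\begin{equation}\label{eq:WM}
W(M_{y,z})=\sum_{h\bmod2K}\frac{y(h-1)}{z(h)}+\sum_{k\bmod2K}\frac{z(k-1)}{y(k)}.
\end{equation}
The formulas for adjoint and reflection send $N_{y,z}$ to $-N_{z,y}$ and $-N_{\bar y,\bar z}$, respectively.

\subsection{Exchanging links}

The next proposition is our version of the geometric $R$-matrix \cite{frieden}. We need it when the two multipliers are equal, and there it is defined by continuity.

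\begin{Prop}\label{prop:R}
There is a unique continuous map $(L_1,L_2)\mapsto(L_2',L_1')$ on composable pairs of links of orders $b$ and $d$ such that $L_2L_1=L_1'L_2'$ and each $L_i'$ is a link with the same order and multiplier as $L_i$. If $L_1\colon y\to x$, $L_2\colon x\to y'$, and $L_2'\colon y\to x'$, then:
\begin{enumerate}[(a)]
\item the values of $x'$ are positive functions of the values of $x$ and the minors of $L_1^*$ and $L_2$;
\item if $b=1$, the minors of $L_2'$ are positive functions of $y$, $x$, and the minors of $L_2$;
\item if $d=1$, the minors of $(L_1')^*$ are positive functions of $x$, $y'$, and the minors of $L_1^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
Taking adjoints if necessary, assume $b\le d$. Suppose first that the multipliers $\mu_1$ and $\mu_2$ differ. Then $\ker L_2'$ must be the $\mu_2$-eigenspace of the period shift on $\ker L_2L_1$. This proves uniqueness, since such pairs are dense.

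The operator $L_1$ maps this eigenspace isomorphically onto $\ker L_2$. Represent the two spaces by row vectors $e_i,u_i\in\RR^d$ with $L_1e=u$, and represent the left kernel of $L_1$ by column vectors $\alpha_i\in\RR^b$. Then $\Omega_r$ in \eqref{eq:green} is a $b\times d$ matrix, and
\begin{equation}\label{eq:period}
(\mu_2/\mu_1-1)\,\Omega_r=\Omega_{r+K}-\Omega_r=\sum_{r\le i<r+K}\alpha_iu_i.
\end{equation}
The rows of $\Omega_r$, followed by $u_r,\dots,u_{r+d-b-1}$, are obtained from $e_r,\dots,e_{r+d-1}$ by a block triangular matrix of determinant $F_{r-b}(\alpha)$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:casorati}
(\mu_2/\mu_1-1)^bF_r(e)=\frac{(-1)^{b(d-b)}}{F_{r-b}(\alpha)}\sum_I\Delta_\alpha(I)\,\Delta_u([r,r+d-b-1]\cup I),
\end{equation}
where $I$ ranges over the $b$-element subsets of $[r+d-b,r+K-1]$. Each $\Delta_\alpha(I)$ is a minor of $L_1^*$ times a monomial in $x$, so the right side never vanishes. Thus \eqref{eq:cramer} defines $L_2'$, and division defines $L_1'$. The latter has kernel $L_2'(\ker L_1)$ and multiplier $\mu_1$.

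In the same way, the rows of $\Omega_r$ and $u_r,\dots,u_{r+d-b}$ are obtained from $e_r,\dots,e_{r+d}$ by an invertible matrix depending only on $L_1$ and $\alpha$. By \eqref{eq:period}, every $d\times d$ minor of $e_r,\dots,e_{r+d}$, multiplied by $(\mu_2/\mu_1-1)^b$, therefore extends continuously to $\mu_1=\mu_2$. Since \eqref{eq:casorati} stays nonzero, $L_2'$ extends continuously as an operator, and hence so does $L_1'$. Having a given multiplier is a closed condition. Standard links commute, so when their multipliers differ our map simply exchanges them. By Lemma~\ref{lem:conn}, $L_1'$ and $L_2'$ are always links.

Part (a) follows from \eqref{eq:casorati}, because $x'_r=y_rF_r(e)/F_{r+1}(e)$ and each $y_r$ is a value of $x$ times a ratio of minors of $L_1^*$.

For (b), write $u_i=e_{i+1}-\omega_ie_i$. Let $I=\{i_1<\dots<i_d\}$, and suppose $i_0=i_d-K$ is less than $i_1$. Then
\[e_{i_k}-(\omega_{i_{k-1}}\cdots\omega_{i_k-1})\,e_{i_{k-1}}=\sum_{i_{k-1}\le j<i_k}(\omega_{j+1}\cdots\omega_{i_k-1})\,u_j\qquad(1\le k\le d).\]
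The determinant of the left sides is $(1-\mu_1/\mu_2)\Delta_e(I)$. The determinant of the right sides is a sum of minors of $L_2$ times monomials in the $\omega_i$. This proves (b) for $\mu_1\ne\mu_2$, and hence always by continuity. Part (c) follows by taking adjoints.
\end{proof}

A \emph{string} is a sequence of links $L_1,\dots,L_n$, each starting at the column where the previous one ends. Its potential is $W=\sum W(L_i)$. Let $\sigma_i$ apply Proposition~\ref{prop:R} to $(L_i,L_{i+1})$.

\begin{Cor}\label{cor:Sn}
The maps $\sigma_i$ define an action of $S_n$ on strings of length $n$. This action preserves $W$ and the two end columns, and it commutes with reflection.
\end{Cor}

\begin{proof}
The product $L_n\cdots L_1$ is preserved, and hence so are the end columns and $W$. If the multipliers are distinct, then $\ker L_k\cdots L_1$ is the sum of the eigenspaces of the period shift on $\ker L_n\cdots L_1$ for the first $k$ multipliers. The links are then determined by their product and their sequence of multipliers. This gives the remaining claims for distinct multipliers, and the general case follows by continuity.
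\end{proof}

\subsection{Toggling columns}

There is a second way to move a link of order one past another link.

\begin{Lemma}\label{lem:square}
Let $L\colon y\to y'$ be a link and $z$ a column of parity opposite to $y$. There are a unique column $z'$ and link $\tilde L\colon z\to z'$ such that
\begin{equation}\label{eq:square}
\tilde L\,N_{y,z}=N_{y',z'}\,L.
\end{equation}
The link $\tilde L$ has the order and multiplier of $L$, its kernel is $N_{y,z}(\ker L)$, and
\[W(M_{z,y})+W(L)=W(\tilde L)+W(M_{z',y'}).\]
If $L$ has order one, then
\begin{equation}\label{eq:toggle}
y(h)\,z'(h)=\frac{z(h-1)+y'(h-1)}{z(h+1)^{-1}+y'(h+1)^{-1}}.
\end{equation}
\end{Lemma}

\begin{proof}
The operator $N_{y,z}$ replaces $v_i$ by $v_{i+1}+\omega_iv_i$ with $\omega_i>0$. By multilinearity, all minors of the new vectors are positive. So $N_{y,z}(\ker L)$ is the kernel of a link $\tilde L$ of the same order and multiplier, and this is the only candidate. Define $z'$ by $\tilde L\colon z\to z'$. Since $\tilde LN_{y,z}$ vanishes on $\ker L$, it equals $N'L$ with $N'$ of order one. Comparing lowest coefficients gives $N'=N_{y',z'}$.

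The adjoint of \eqref{eq:square} is $N_{z,y}\tilde L^*=L^*N_{z',y'}$. Applying $V$ to both equations and using $V(N_{y,z})=-V(M_{y,z})$ gives the identity for $W$. In order one, comparing the middle coefficients in \eqref{eq:square} gives \eqref{eq:toggle}.
\end{proof}

For a string with $(L_i,L_{i+1})=(M_{z,y},L)$, let $\tau_i$ replace this pair by $(\tilde L,M_{z',y'})$. The map $\tau_i$ is continuous, preserves $W$ and the end columns, and commutes with reflection. Let $n\geq3$. On strings whose second link has order one, define
\[\Pi=\sigma_{n-1}\circ\tau_{n-1}\circ\dots\circ\tau_1\circ\sigma_1.\]
Let $Z$ denote the action of the transposition $(1\;n)\in S_n$.

\begin{Prop}\label{prop:commute}
We have $Z\circ\Pi=\Pi\circ Z$.
\end{Prop}

\begin{proof}
Put $\tau=\tau_{n-1}\cdots\tau_1$. We claim that $\tau\sigma_{i+1}=\sigma_i\tau$ for $1\le i\le n-2$. By continuity we may assume that $L_{i+1}$ and $L_{i+2}$ have different multipliers. The map $\tau$ turns them into links satisfying
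\[\tilde L_{i+2}\tilde L_{i+1}N=N'L_{i+2}L_{i+1},\]
where $N$ depends only on the first $i$ links and their columns. The two eigenspaces of $\ker L_{i+2}L_{i+1}$ are kernels of links, so $N$ is injective on each of them, and hence on their sum. Thus $\tilde L_{i+2}\tilde L_{i+1}$ has kernel $N(\ker L_{i+2}L_{i+1})$, and it does not change if we first apply $\sigma_{i+1}$. Its factors are determined by their multipliers, which proves the claim. Therefore
\[\Pi Z=\sigma_{n-1}\,\tau\,(2\;n)\,\sigma_1=\sigma_{n-1}\,(1\;\,n{-}1)\,\tau\,\sigma_1=Z\Pi.\qedhere\]
\end{proof}

\section{A map between octagons}\label{sec:map}

From now on $q$ is a variable, with tropical counterpart $\ell$. A column, link, or string is \emph{symmetric} if it equals its reflection. A symmetric column is determined by its values for $0<h<K$, and it has $y(0)=1$ and $y(K)=q$ when these are defined. For $0\le c\le K$, let $g_c$ be the symmetric column on the integers $h\not\equiv c\pmod 2$ with
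\[g_c(h)=1\ \text{ for }|h|<c,\qquad g_c(h)=q\ \text{ for }c<h<2K-c.\]

\subsection{Links at the boundary}

Let $y$ be a symmetric column, and let $L\colon y\to g_c$ be a link of order $d$, not necessarily symmetric. In agreement with Lemma~\ref{lem:graded}, call an argument $h\in[0,K]$ of $y$ \emph{low} if $h<|c-d|$, \emph{high} if $h>K-|K-c-d|$, and a \emph{wall height} otherwise.

The next lemma shows that, tropically, only the labels at wall heights are free. It is a counterpart of the fact that a product of two rectangular Schur functions is multiplicity-free (see \cite{stembridge}).

\begin{Lemma}\label{lem:chart}
For fixed $c$ and $d$, the triples $(q,y,L)$ as above are parametrized by $q$, the values of $y$ at wall heights, and a point $\eta$ of a subset of some $\RR_+^N$ defined by equations of the form $\eta^m=1$. In these coordinates:
\begin{enumerate}[(a)]
\item $y(h)$ for low $h$, and $y(h)/q$ for high $h$, are Laurent monomials in $\eta$;
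\item $W(L)$ and the minors of $L$ are Laurent polynomials with nonnegative coefficients;
\item for $\ell\ge0$, we have $W(L)^{\rm trop}\le0$ if and only if $\eta=0$ and the labels at wall heights weakly increase and lie in $[0,\ell]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The product of $K$ consecutive values of a symmetric column is $q^m$, where $m$ is the mean of their arguments. Hence $\kappa^d=F_{K+1}/F_1=q^{-d}$. If $d=0$ or $d=K$, it follows that $y=g_c$ or $y=g_{K-c}$, respectively. Then $L$ is unique, $W(L)=0$, and there are no wall heights. So assume $0<d<K$, in which case $\kappa=1/q$.

\emph{Coordinates.} Number the columns by $g_r=g_c(2r-1-c)$ and $y_r=y(2r-1-c-d)$. Then $g_r=1$ for $1\le r\le c$, $g_r=q$ for $c<r\le K$, and $y_r=g_rF_{r+1}/F_r$. Normalize $F_1=1$, and put
\[D_{i,j}=\Delta([1,i]\cup[i+j+1,j+d])\qquad(0\le i\le d,\ 0\le j\le K-d).\]
The $D_{i,j}$ with $i<d$ and $j>0$ form the rectangles cluster. They identify $\mathrm{Gr}_{>0}(d,K)$ with $\RR_+^{d(K-d)}$, and every Pl\"ucker coordinate is a Laurent polynomial in them with nonnegative coefficients (see \cite{postnikov,rw}).

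Let $p_{i,j}=D_{i,j}/F_{i+j+1}$. Then $p_{0,j}=1$ and $p_{i,K-d}=q^i$, while $p_{i,j}=1/F_{i+j+1}$ if $i=d$ or $j=0$. For $1\le i\le d$ and $1\le j\le K-d$, set
\[E_{i,j}=\frac{p_{i,j}\,p_{i-1,j-1}}{p_{i-1,j}\,p_{i,j-1}},\qquad\text{so that}\qquad p_{i,j}=q^i\prod_{i'\le i,\ j'>j}E_{i',j'}^{-1}.\]
Thus $(q,E)$ is obtained from $q$ and the rectangles cluster by an invertible monomial substitution. In these coordinates,
\begin{equation}\label{eq:rowcol}
y_i=\frac{g_i}{q}\prod_jE_{i,j}\quad(1\le i\le d),\qquad y_{d+j}=g_{d+j}\prod_iE_{i,j}^{-1}\quad(1\le j\le K-d).
\end{equation}
Let $\eta$ consist of the $E_{i,j}$ with $i+j\ne c+1$. The remaining entries are $\lambda_i=E_{i,c+1-i}$ for $i$ in the interval $I=[\max(1,c+d+1-K),\min(c,d)]$. The wall heights are the numbers $h=c+d+1-2i$ with $i\in I$. Up to monomials in $\eta$, equation \eqref{eq:rowcol} gives $y(h)=q/\lambda_i$ and $y(-h)=\lambda_i/q$ at these heights, $y(h)=1$ for $|h|<|c-d|$, and $y(h)=q$ for $|h-K|<|K-c-d|$. So the symmetry of $y$ amounts to equations $\eta^m=1$, and we may replace the coordinates $\lambda_i$ by the labels at wall heights. This gives the parametrization and (a).

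\emph{The potential.} By \eqref{eq:cramer},
\[V(L)=\sum_{r=1}^K\gamma_{r,1},\qquad V(L^*)=\sum_{r=1}^K\frac{g_r}{g_{r+1}}\Gamma_r,\qquad\text{where }\ \Gamma_r=\frac{\Delta(\{r\}\cup[r+2,r+d])\,F_{r+1}}{F_rF_{r+2}}.\]
The $F_r$ are monomials, so (b) follows. Put
\[H_{i,j}=q\,\frac{D_{i-1,j}}{D_{i,j-1}}=\prod_{j'\ge j}E_{i,j'}\prod_{i'<i}E_{i',j}.\]
We claim that
\begin{align}
V(L)&=\frac1{H_{1,K-d}}+\sum\frac{H_{i,j}}{H_{i,j-1}}+\sum\frac{H_{i,j}}{H_{i+1,j}}+\frac{H_{d,1}}q,\label{eq:V}\\
\Gamma_r&=\sum_{i+j=r+1}E_{i,j}\qquad(1\le r<K).\label{eq:Gamma}
\end{align}
(The first is the expansion of the superpotential of Marsh and Rietsch \cite{mr}.) The first and last terms of \eqref{eq:V} are $\gamma_{K-d+1,1}$ and $\gamma_{1,1}$. The rest of the claim comes from three telescoping sums, in which each difference is evaluated by a three-term Pl\"ucker relation.
\begin{itemize}
\item For $2\le j\le K-d$, let $X_i=\Delta([1,i]\cup[i+j,j+d-2]\cup\{j+d\})/D_{i,j-1}$ for $0\leq i<d$, and let $X_d=0$. Then $X_0=\gamma_{j,1}$ and $X_{i-1}-X_i=H_{i,j}/H_{i,j-1}$.
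\item For $1\le i<d$, let $X_j=\Delta([1,i-1]\cup\{i+1\}\cup[i+j+1,j+d])/D_{i,j}$ for $j>0$, and let $X_0=0$. Then $X_{K-d}=\gamma_{K-d+1+i,1}$ and $X_j-X_{j-1}=H_{i,j}/H_{i+1,j}$.
\item For $1\le r<K$, let $X_i=\Delta([1,i]\cup\{r\}\cup[r+2,r+d-i])/D_{i,r-i}$ for $\max(0,r+d-K)\le i<\min(r,d)$, and let $X_{\min(r,d)}=0$. With $C=F_rF_{r+2}/F_{r+1}^2$, the first $X_i$ equals $C\Gamma_r$, and $X_{i-1}-X_i=CE_{i,r+1-i}$.
\end{itemize}
For $\Gamma_K$ we need only a bound. The quantity $\Gamma_1/q=E_{1,1}/q$ is a product of $K-1$ terms of \eqref{eq:V}, taken along the first row and column of $H$. So $\Gamma_1\le qV(L)^{K-1}$. Shifting the numbering gives $\Gamma_K\le qV(L)^{K-1}$.

\emph{The tropical inequalities.} We keep the same letters for the tropical variables. Since $g_K/g_{K+1}$ is $q^{-1}$ or $q^{-2}$, the bound just proved shows that the inequality coming from $\Gamma_K$ follows from $V(L)^{\rm trop}\le0$. Hence $W(L)^{\rm trop}\le0$ is equivalent to the following conditions:
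\begin{enumerate}[(i)]
\item $H_{i,j}$ lies in $[0,\ell]$, weakly increases in $i$, and weakly decreases in $j$;
\item $E_{i,j}\le0$ for $i+j\ne c+1$, and $\lambda_i\le\ell$.
\end{enumerate}
Let $A_{i,j}=\sum_{j'\ge j}E_{i,j'}$ and $B_{i,j}=\sum_{i'\le i}E_{i',j}$, and take both to be zero outside the array. Condition (i) gives $A_{i,j}\ge A_{i-1,j+1}$ and $B_{i,j}\ge B_{i-1,j+1}$, so all these sums are nonnegative. By (ii), $A_{i,j}$ is a sum of nonpositive terms if $i+j>c+1$, and so is $B_{i,j}$ if $i+j<c+1$. Therefore $\eta=0$.

When $\eta=0$ we have $H_{i,j}=\lambda_{\min(i,c+1-j)}$, where $\lambda_k=0$ for $k\notin I$. Conditions (i) and (ii) then say that the $\lambda_i$ weakly increase and lie in $[0,\ell]$. Since $y(c+d+1-2i)=\ell-\lambda_i$, this proves (c).
\end{proof}

\subsection{Strings for an octagon}

Let $O=O(a,b\,|\,c,d)$ and $n=w+2$. Let $\mathcal X$ be the set of all pairs consisting of $q>0$ and a string
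\[g_a\to y_0\to y_1\to\dots\to y_w\to g_c\]
whose columns are symmetric and whose links have orders $b,1,\dots,1,d$. Each site $p=(t,h)$ receives a label $y_p=y_t(h)$.

Apply Lemma~\ref{lem:chart} to $L_1^*$ and $L_n$. We obtain coordinates $(y,q,\eta)$ on $\mathcal X$, where $y\in\RR_+^O$. Here $\eta$ collects the two points $\eta$ from Lemma~\ref{lem:chart}, the remaining free labels of low sites, and the remaining free labels of high sites divided by $q$. The vector $\log\eta$ ranges over a linear space. Assign degrees by
\[\deg y_{(t,h)}=h,\qquad\deg q=K,\qquad\deg\eta=0.\]

\begin{Lemma}\label{lem:split}
On $\mathcal X$ we have $W=W_0(\eta)+W_-(y,q,\eta)$, where $W_0$ and $W_-$ are Laurent polynomials with nonnegative coefficients and every monomial of $W_-$ has negative degree. As a function of $\log\eta$, the summand $W_0$ is strictly convex and has compact sublevel sets.
\end{Lemma}

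\begin{proof}
By \eqref{eq:WM} and symmetry, the links of order one contribute $2\sum y_p/y_{p'}$ to $W$, where the sum is over all cover relations between sites. So $W^{\rm trop}\le0$ forces the labels of all sites to be order-preserving with values in $[0,\ell]$. Every low site with $h>0$ lies weakly below a low site with $t=0$ or $t=w$, and the dual statement holds for high sites. By Lemmas~\ref{lem:graded} and~\ref{lem:chart}, we conclude that $W^{\rm trop}\le0$ if and only if $\eta=0$ and $(y,\ell)$ lies in the cone of order-preserving maps $O\to[0,\ell]$.

The point $y_{(t,h)}=h$, $\ell=K$ is interior to this cone. A monomial of $W$ that involves $y$ or $q$ gives a nonzero linear form that is nonpositive on the cone, so its degree is negative. Let $W_0$ be the sum of the other monomials.

Suppose $W_0^{\rm trop}(\eta)\le0$. Then $W^{\rm trop}\le0$ at the interior point above, perturbed by a small positive multiple of $\eta$. Hence $\eta=0$. Thus $W_0$ is a positive combination of exponentials of linear forms in $\log\eta$, and in every nonzero direction one of these forms is positive. The last claim follows.
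\end{proof}

Let $\eta_*$ be the unique minimizer of $W_0$, and let $W_*=W_0(\eta_*)$. Asymptotic notation below refers to $\ve\to0^+$.

\begin{Def}
A family of symmetric strings $S_\ve\in\mathcal X$ is \emph{tame} if $q=\ve^{-K}q^\circ$ for a constant $q^\circ$, and $W(S_\ve)\le W_*+O(\ve)$.
\end{Def}

In a tame family, $\eta\to\eta_*$ and $W_-=O(\ve)$. Extend a maximal chain of $O$ by a site with $h=0$ and a site with $h=K$. The $K$ ratios $y_p/y_{p'}$ along it are all $O(\ve)$, and their product is $1/q$. Hence
\begin{equation}\label{eq:orders}
y_t(h)\asymp1,\qquad y_t(h)\asymp\ve^{-h},\qquad\text{or}\qquad y_t(h)\asymp q,
\end{equation}
according as $(t,h)$ is low, in $O$, or high. If $\ve^hy_{(t,h)}\to y^\circ_{(t,h)}$ for all $(t,h)\in O$, we say that the family has \emph{limit} $y^\circ$.

\begin{Lemma}\label{lem:exist}
For every $q^\circ>0$ and $y^\circ\in\RR_+^O$ there is a tame family with limit $y^\circ$.
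\end{Lemma}

\begin{proof}
Set $y_{(t,h)}=\ve^{-h}y^\circ_{(t,h)}$ and $q=\ve^{-K}q^\circ$, and choose $\eta$ to minimize $W$. The minimizer exists and is unique by Lemma~\ref{lem:split} and the convexity of $W_-$ in $\log\eta$. Reflection preserves $\mathcal X$, $W$, $y$, and $q$, so the resulting string is symmetric. Comparison with $\eta=\eta_*$ shows that it is tame.
\end{proof}

We call this family the \emph{minimizing family} of $y^\circ$.

\subsection{Construction of the map}

Let $O'=O(a,d\,|\,c,b)$, and use primes for the objects attached to $O'$. By Corollary~\ref{cor:Sn}, the involution $Z$ exchanges the symmetric strings in $\mathcal X$ with those in $\mathcal X'$ and preserves $W$.

\begin{Prop}\label{prop:xi}
There is a map $\xi\colon\RR_+^O\to\RR_+^{O'}$, depending on $q^\circ$, such that $Z$ sends every tame family with limit $y^\circ$ to a tame family with limit $\xi(y^\circ)$. It is invertible, and both $\xi$ and $\xi^{-1}$ are positive in the labels and $q^\circ$.
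\end{Prop}

\begin{proof}
Applying $Z$ to a tame family shows that $W_*'\le W_*$. By symmetry $W_*'=W_*$, so $Z$ preserves tameness.

Fix $t$ with $0\le t\le w$. We may compute $Z$ in three stages. First move the link of order $b$ to the right past $t$ links, and move the link of order $d$ to the left past $w-t$ links. They now meet at the original column $y_t$. Next exchange them. Finally, move them to the two ends. The last stage does not alter the column created in the second, which is therefore column $t$ of the result. By Lemma~\ref{lem:chart}(b) and Proposition~\ref{prop:R}, its values are positive functions of $(y,q,\eta)$.

Along a tame family with limit $y^\circ$, such a function is asymptotic to a fixed power of $\ve$ times a positive function of $(y^\circ,q^\circ)$. The latter is obtained by taking the terms of top degree in the numerator and denominator and setting $\eta=\eta_*$. For an element $(t,h)\in O'$, the power must be $\ve^{-h}$ by \eqref{eq:orders}. This defines $\xi$. The same construction gives a positive map in the other direction, which is inverse to $\xi$ because $Z^2$ is the identity.
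\end{proof}

\section{Rowmotion equivariance}\label{sec:equiv}

Write $\Pi=\beta_w\circ\dots\circ\beta_0$, where
\[\beta_0=\tau_1\sigma_1,\qquad\beta_t=\tau_{t+1}\quad(0<t<w),\qquad\beta_w=\sigma_{w+1}\tau_{w+1}.\]
Each $\beta_t$ acts on the symmetric strings in $\mathcal X$, changes no column except $y_t$, and preserves $W$. In particular, it preserves tameness. We will show that in the limit $\beta_t$ toggles the elements $(t,h)\in O$, with the boundary labels
\begin{equation}\label{eq:bdry}
y^\circ_{\hat0}=2,\qquad y^\circ_{\hat1}=q^\circ/2.
\end{equation}
Only the cases $t=0$ and $t=w$ require work.

\subsection{Estimates at the boundary}

\begin{Lemma}\label{lem:bound}
If $L$ is a link of order $d<K$, then $\gamma_{i,k}\le V(L)^k$ for all $i$ and $k$.
\end{Lemma}

\begin{proof}
Use two consecutive relations \eqref{eq:cramer} to expand $v_{i+d}$ in the basis $v_{i-1},\dots,v_{i+d-2}$. For $2\le k\le d$, the coefficient of $v_{i+d-k}$ is $(-1)^k(\gamma_{i,1}\gamma_{i-1,k-1}-\gamma_{i,k})$. By Cramer's rule it also equals $(-1)^k\Delta(I)/F_{i-1}$ for some $I\subseteq[i-1,i+d]$, and $\Delta(I)\ge0$ because $d<K$. Thus $\gamma_{i,k}\le\gamma_{i,1}\gamma_{i-1,k-1}$, and the result follows by induction.
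\end{proof}

Let $L\colon y\to g_c$ be the last link of a tame family, and assume there is a wall height, so that $0<d<K$. Everything below applies equally to the adjoint of the first link. Since $W(L)$ is bounded, Lemma~\ref{lem:bound} for $L$ and $L^*$ gives
\begin{equation}\label{eq:entries}
|L(h,k)|\lesssim\min\big(1,\ y(k)/g_c(h)\big).
\end{equation}
Because $L$ is symmetric, the involution $(\theta v)(k)=y(-k)v(-k)$ acts on $\ker L$. Put $\hat v(k)=\sqrt{y(k)}\,v(k)$. Then
\[\widehat{\theta v}(k)=\hat v(-k)\qquad\text{and}\qquad\hat v(k+2K)=(-1)^{d-1}\hat v(k).\]
Let $J$ be the set of the $d$ arguments $k$ of $y$ with $c-d<k<c+d$. It contains all wall heights. For $j\in J$, let $\delta_j\in\ker L$ be the element such that $\hat\delta_j$ restricts to the indicator function of $j$ on $J$.

\begin{Lemma}\label{lem:theta}
Let $j\in J$ and $k\in J\cup[0,K]$. Then $\hat\delta_j(\pm k)=O(1)$. If $j\ne k$ and one of $j,k$ is a wall height, then $\hat\delta_j(\pm k)=O(\ve)$. For a wall height $h$, the sign of $\hat\delta_h(-h)$ is $s_h=(-1)^{\#\{k\in J\,:\,k<h\}}$.
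\end{Lemma}

\begin{proof}
For $v\in\ker L$, set $\|v\|_0=\max_{k\in J}|v(k)|$ and $\|v\|_1=\max_{k\in J}y(k)|v(k)|$. By \eqref{eq:orders} and symmetry we have $1\lesssim y\lesssim q$ on $J$, so $\|v\|_0\lesssim\|v\|_1\lesssim q\|v\|_0$.

Solve the equations $(Lv)(h)=0$ for their lowest terms, successively for $h=c-1,c-3,\dots,1-c$. Solve them for their highest terms, successively for $h=c+1,c+3,\dots,2K-c-1$. By \eqref{eq:entries} and induction,
\begin{align*}
y(k)|v(k)|&\lesssim\|v\|_0&&\text{for }-c-d<k<c-d,\\
q\,|v(k)|&\lesssim\|v\|_1&&\text{for }c+d<k<2K-c+d.
\end{align*}
An argument in $[0,K]\setminus J$ is either low and in the first range, or high and in the second. Hence
\begin{equation}\label{eq:norms}
|v(k)|\lesssim\|v\|_0\quad\text{and}\quad y(k)|v(k)|\lesssim\|v\|_1\qquad\text{for }k\in J\cup[0,K].
\end{equation}
Next,
\[\|\theta v\|_0=\max_{k\in-J}y(k)|v(k)|,\qquad\|\theta v\|_1=\max_{k\in2K-J}q\,|v(k)|.\]
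An element of $-J$ lies either in the first range or in $J\cap(-J)$, where $y\asymp1$. An element of $2K-J$ lies either in the second range or in $J\cap(2K-J)$, where $y\asymp q$. So $\theta$ is bounded in both norms.

Now apply \eqref{eq:norms} to $\delta_j$ and $\theta\delta_j$. Since $\|\delta_j\|_0=y(j)^{-1/2}$ and $\|\delta_j\|_1=y(j)^{1/2}$, we obtain
\[|\hat\delta_j(\pm k)|^2\lesssim\min\big(y(k)/y(j),\ y(j)/y(k)\big).\]
If $j\ne k$ and one of them is a wall height, the right side is $O(\ve^2)$ by \eqref{eq:orders}. Here we use that all wall heights are at least $2$ if $y$ has a low argument, and at most $K-2$ if it has a high one.

Finally, Cramer's rule expresses $\delta_h(-h)/\delta_h(h)$ as $s_h$ times a ratio of minors of $L$, because $\max J-2K<-h<\min J$.
\end{proof}

\subsection{Main calculation}

\begin{Prop}\label{prop:toggle}
If a tame family has limit $y^\circ$, then its image under $\beta_t$ also has a limit. It is obtained from $y^\circ$ by toggling all elements $(t,h)\in O$, with the boundary labels \eqref{eq:bdry}.
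\end{Prop}

\begin{proof}
For $0<t<w$, take the limit of \eqref{eq:toggle}. If $h>1$, then $(t,h)$ has a lower neighbor in $O$ by Lemma~\ref{lem:graded}, and a low neighbor is negligible by \eqref{eq:orders}. If $h=1$, the numerator of \eqref{eq:toggle} is $2$. The denominator behaves in the same way, and it equals $2/q$ if $h=K-1$.

Now let $t=w$. Write $L\colon y\to g_c$ and $L'\colon y'\to g_c$ for the last link before and after applying $\beta_w$, and let $z=y_{w-1}$. By definition, $\tilde LN_{y,z}=N_{g_c,z'}L$ and $M_{z',g_c}\tilde L=L'M_{z,y'}$ for some $\tilde L$ and $z'$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(\ker L)\subseteq\ker L',\qquad\text{where }\Phi=M_{z,y'}N_{y,z}.
\end{equation}
For $t=0$, the adjoints of the equations defining $\beta_0$ give \eqref{eq:Phi} with $z=y_1$, where $L$ and $L'$ are the adjoints of the first link after and before applying $\beta_0$. The relation we will derive is symmetric in $y$ and $y'$, so one argument covers both cases.

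For $v'=\Phi v$, put $\hat v'=\sqrt{y'}\,v'$ and $m=\sqrt{yy'}$. Expanding $\Phi$ gives
\begin{equation}\label{eq:expand}
\hat v'(k)=\sqrt{\frac{y'(k)}{y(k+2)}}\,\hat v(k+2)+\Big(\frac{m(k)}{z(k+1)}-\frac{z(k-1)}{m(k)}\Big)\hat v(k)-\sqrt{\frac{y(k-2)}{y'(k)}}\,\hat v(k-2).
\end{equation}
Each of the four terms corresponds to a two-step path from $y$ through $z$ to $y'$. Up to sign, its coefficient is $\sqrt{\omega\omega'}$, where $\omega$ and $\omega'$ are the ratios of the lower label to the upper label along the two steps. By \eqref{eq:orders}, such a ratio is $O(1)$, and it is $O(\ve)$ if the step meets $y$ or $y'$ at an argument congruent modulo $2K$ to plus or minus a wall height. Since the columns are symmetric, \eqref{eq:expand} also shows that if $\hat v$ is even then $\hat v'$ is odd, and vice versa.

Fix a wall height $h$, let $s=s_h$, and take $v=\delta_h+s\,\theta\delta_h$. Then $\hat v(-k)=s\hat v(k)$ for all $k$. By Lemma~\ref{lem:theta}, $\hat v(h)\asymp1$, and $\hat v(k)=O(\ve)$ for $k\not\equiv\pm h\pmod{2K}$. Hence $\hat v'(k)=O(\ve^{1/2})$ for all $k$. Expanding $v'\in\ker L'$ in the basis $\delta_j'$ and evaluating at $-h$ gives
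\[-s\,\hat v'(h)=\hat v'(-h)=\sum_{j\in J}\hat\delta'_j(-h)\,\hat v'(j).\]
By Lemma~\ref{lem:theta} for $L'$, the coefficient $\hat\delta_h'(-h)$ has sign $s$, and the other coefficients are $O(\ve)$. Thus $\hat v'(h)=O(\ve^{3/2})$.

Now set $k=h$ in \eqref{eq:expand}. The last term is $O(\ve^{3/2})$ unless $h=1$. In that case $h=\min J$ and $s=1$, so the term equals $-z(0)\hat v(1)/m(1)$. The first term is $O(\ve^{3/2})$ unless $h=K-1$. In that case $h=\max J$ and $s=(-1)^{d-1}$, so $\hat v(h+2)=\hat v(h)$ and the term equals $m(h)\hat v(h)/z(K)$. We conclude that
\[\nu_+\frac{m(h)}{z(h+1)}-\nu_-\frac{z(h-1)}{m(h)}=O(\ve^{3/2}),\]
where $\nu_-=2$ if $h=1$, $\nu_+=2$ if $h=K-1$, and $\nu_\pm=1$ otherwise. Both terms on the left are $\asymp\ve$ by Lemma~\ref{lem:graded} and \eqref{eq:orders}. Therefore
\[y(h)\,y'(h)\sim\frac{\nu_-}{\nu_+}\,z(h-1)\,z(h+1),\]
which is the required toggle relation.
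\end{proof}

\subsection{Proof of the main theorem}

It remains to track the potential. Here $W_O$ and $W_{O'}$ are computed with the boundary labels \eqref{eq:bdry}.

\begin{Prop}\label{prop:potential}
We have $W_{O'}\circ\xi=W_O$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:xi}, $O$ and $O'$ are both empty or both nonempty, and we may assume the latter. Let $U(y,q)$ be the part of $W_-$ of degree $-1$, evaluated at $\eta_*$. For a tame family with limit $y^\circ$,
\[W=W_0(\eta)+\ve U(y^\circ,q^\circ)+o(\ve)\ge W_*+\ve U(y^\circ,q^\circ)+o(\ve),\]
with equality for the minimizing family. Applying $Z$ to the minimizing family gives $U'\circ\xi\le U$. The same argument for $\xi^{-1}$ gives $U'\circ\xi=U$. Using $\beta_t$ in place of $Z$, we see likewise that $U$ is invariant under the involution that toggles column $t$.

We show that $U=2W_O$. By \eqref{eq:WM}, we have $U=2W_O+G_0+G_w$, where $G_t$ is a Laurent polynomial in $q$ and the labels of column $t$, homogeneous of degree $-1$. Toggling column $0$ preserves $U$, $W_O$, and $G_w$, so it preserves $G_0$. This toggle replaces each label $y_p$ of that column by $C_p/y_p$, where $C_p$ is a monomial in $q$ and the labels of column $1$. So if a monomial $y^mq^k$ occurs in $G_0$, then so does one of the form $y^{-m}q^{k'}$. Their product is a power of $q$ of degree $-2$, which is impossible because $K\ge3$. Hence $G_0=0$, and similarly $G_w=0$. In the same way $U'=2W_{O'}$.
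\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exchanging $a$ with $b$, or $c$ with $d$, does not change the octagon. Together with the exchange of $b$ and $d$, these generate all permutations. So we may take $O=O(a,b\,|\,c,d)$ and $O'=O(a,d\,|\,c,b)$.

Apply the identity $Z\Pi=\Pi Z$ of Proposition~\ref{prop:commute} to a tame family with an arbitrary limit $y^\circ$. By Propositions~\ref{prop:xi} and~\ref{prop:toggle}, we obtain $\xi\circ\pi_O=\pi_{O'}\circ\xi$. Dividing all labels by $2$ commutes with toggles, preserves the potential, and changes \eqref{eq:bdry} to $y_{\hat0}=1$ and $y_{\hat1}=Q$, where $Q=q^\circ/4$. Let $\zeta$ be the rescaled map $\xi$, composed on each side with the product of toggles from Lemma~\ref{lem:pro}. Then $\zeta\circ\rho_O=\rho_{O'}\circ\zeta$. Toggles are positive involutions that preserve the potential, so Propositions~\ref{prop:xi} and~\ref{prop:potential} give the remaining claims.
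\end{proof}

\section{Future directions}\label{sec:future}

\subsection{Explicit formulas}
Our map is the leading term of an explicit positive formula, evaluated at the point $\eta_*$. We have not determined whether it really depends on this point. A formula with integer coefficients would make Theorem~\ref{thm:main} valid over every semifield, and it would allow a direct comparison with the map of \cite{jl} (see Remark~\ref{rem:constants}).

\subsection{Statistics}
Hopkins \cite{hopkins} proposed comparing doppelg\"angers through the sums of the down-degree statistic along rowmotion orbits. Does $\zeta^{\rm trop}$ preserve these sums for all octagons?

\subsection{Other coincidences}
Permuting $a,b,c,d$ does not account for every pair of octagonal doppelg\"angers, since one can also pass to the dual poset, and a given poset may be an octagon in several ways. It would be interesting to find all such pairs, and to decide whether they always have conjugate rowmotion.

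\end{document}
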